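# A short proof that the Hilbert matrix is bounded on analytic tent spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the boundedness, compactness and norm theorems of Aguilar-Hernández, Galanopoulos and de la Rosa for Hilbert matrices on the analytic tent spaces $AT^q_p$, where $s=1/p+1/q<1$. The operator is dominated pointwise by an average of dilations of one monotone function, so boundedness follows from Minkowski's inequality. The proof removes their restriction $p>2$. It also gives the upper bound $C\pi/\sin\pi s$ that they conjectured, with $C$ an absolute constant.

## 1. Introduction

Throughout,
$$1<p,q<\infty,\qquad s=\frac1p+\frac1q<1 .$$
Let $dA$ be normalized area measure on the unit disc $\mathbb D$, and let $D(w,r)$ be the Euclidean disc with centre $w$ and radius $r$. The cone at $e^{i\theta}$ is
$$\Gamma_\theta=\bigcup_{|w|<1/2}[w,e^{i\theta})=\bigcup_{0<y\le1}D\big((1-y)e^{i\theta},\,y/2\big).$$
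The analytic tent space $X=AT^q_p$ consists of the analytic functions $f$ on $\mathbb D$ with $\|f\|<\infty$, where
$$Sf(\theta)=\Big(\int_{\Gamma_\theta}|f(z)|^p\,\frac{dA(z)}{1-|z|^2}\Big)^{1/p},\qquad \|f\|=\Big(\int_{-\pi}^{\pi}Sf(\theta)^q\,d\theta\Big)^{1/q}.$$

Let $\mu$ be a finite positive Borel measure on $[0,1)$, with moments $\mu_n=\int t^n\,d\mu(t)$. For $f(z)=\sum a_kz^k$ put
$$\mathcal H_\mu f(z)=\sum_{n\ge0}\Big(\sum_{k\ge0}\mu_{n+k}a_k\Big)z^n,\qquad \mathcal I_\mu f(z)=\int\frac{f(t)}{1-tz}\,d\mu(t),$$
whenever these expressions converge. For Lebesgue measure, $\mathcal H_\mu$ is the Hilbert matrix $\mathcal H=(1/(n+k+1))_{n,k\ge0}$. We call $\mu$ a *Carleson measure* if
$$[\mu]:=\sup_{0\le a<1}\frac{\mu([a,1))}{1-a}<\infty,$$
and a *vanishing Carleson measure* if the quotient tends to $0$ as $a\to1$.

### Previous results

Widom [10] characterized boundedness of $\mathcal H_\mu$ on $\ell^2$ by the Carleson condition. Boundedness of $\mathcal H$ on Hardy spaces is due to Diamantopoulos and Siskakis [4], and on Bergman spaces to Diamantopoulos [3]. Dostanić, Jevtić and Vukotić [5] studied its norm on these spaces.

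For tent spaces, the best results and the only proofs we know are those of Aguilar-Hernández, Galanopoulos and de la Rosa [1, Theorems 1.5, 1.6 and 1.8]:

- $\mathcal I_\mu$ is bounded on $X$ exactly for Carleson measures, and compact exactly for vanishing Carleson measures.
- The same holds for $\mathcal H_\mu$ if $p>2$.
- If $p>2$ and $p\ne q$, then $B(s,1-s)\lesssim\|\mathcal H\|\lesssim B(1/q,1-s)$, where $B$ is the Beta function.

They conjecture that $B(s,1-s)=\pi/\sin\pi s$ is also the right upper estimate.

Their proofs use the duality of analytic tent spaces, an equivalent radial norm, and Luecking's embedding theorem [8] with its case distinctions in tent sequence spaces. Their upper norm estimate is a separate argument, based on Cohn–Verbitsky factorization [2] and an estimate for composition operators.

### What is new

**Theorem.** *Let $T$ be either $\mathcal I_\mu$ or $\mathcal H_\mu$. There is an absolute constant $C_0$ such that the following hold.*

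**(a)** *$T$ is well defined and bounded on $X$ if and only if $\mu$ is a Carleson measure. In that case $\mathcal H_\mu=\mathcal I_\mu$ on $X$, and*
$$\|T\|\le C_0\,[\mu]\,\frac{\pi}{\sin\pi s}.$$

**(b)** *$T$ is well defined and compact on $X$ if and only if $\mu$ is a vanishing Carleson measure.*

**(c)** *The Hilbert matrix is bounded and not compact on $X$, and*
$$\frac{\pi}{\sin\pi s}\le\|\mathcal H\|\le C_0\,\frac{\pi}{\sin\pi s}.$$

Since $B(s,1-s)\le B(1/q,1-s)$, this contains all three results above. It extends those on $\mathcal H_\mu$ and $\mathcal H$ to $1<p\le2$, and proves the conjectured upper estimate with a constant independent of $p$ and $q$. We do not determine the exact norm.

The main contribution is the proof, which uses no theorem about tent spaces. Its tools are the sub-mean value inequality, Minkowski's inequality and Cauchy's formula. A single computation gives both boundedness and the upper norm estimate.

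Section 4 is not needed for the theorem. It recovers the absolute convergence in [1, Proposition 1.3] and answers the question raised after that proposition.

**Sources of ideas.** Controlling Hilbert operators by a maximal function on a radius is familiar from Hardy and Bergman spaces [6, 9]. Averaging dilations is Schur's classical method for homogeneous kernels [7, Chapter IX]. The test functions for the lower bound are those of [5], also used in [1].

Below, $C$ denotes an absolute constant that may change from line to line.

## 2. A norm on the half-line

For measurable $G:(0,\infty)\to[0,\infty]$ define
$$N(G)=\Big(\int_0^\infty\Big(\int_\theta^\infty G(x)^p\,dx\Big)^{q/p}d\theta\Big)^{1/q}.$$
This is an iterated Lebesgue norm, so it satisfies Minkowski's integral inequality. A change of variables gives
$$N\big(G(u\,\cdot)\big)=u^{-s}N(G),\qquad u>0. \tag{1}$$
For $f$ analytic on $\mathbb D$, define the nonincreasing function
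$$f^*(x)=\max_{0\le t\le1-x}|f(t)|\quad(0<x\le1),\qquad f^*(x)=0\quad(x>1).$$

**Lemma.** *Let $f$ be analytic on $\mathbb D$.*

**(i)** *$N(f^*)\le C\|f\|$.*

**(ii)** *If $G$ is nonincreasing and $|f(z)|\le G(|1-z|)$ on $\mathbb D$, then $\|f\|\le C\,N(G)$.*

*Proof.* Write $d(z)=1-|z|^2$.

(i) Let $0<4\theta\le x\le y\le1$. The disc $\Delta=D(1-y,y/4)$ lies in $D((1-y)e^{i\theta},y/2)\subset\Gamma_\theta$, because the centres are at most $\theta\le y/4$ apart. On $\Delta$ we have $3y/4<d<5y/2$. The sub-mean value inequality gives
$$|f(1-y)|^p\le\frac{16}{y^2}\int_\Delta|f|^p\,dA\le100\int_{\Gamma_\theta\cap\{d>3x/4\}}\frac{|f|^p}{d^2}\,dA .$$
The right side does not depend on $y\in[x,1]$, so it bounds $f^*(x)^p$. Now integrate in $x$. A given point $z$ contributes only when $x<4d(z)/3$, so
$$\int_{4\theta}^\infty f^*(x)^p\,dx\le\frac{400}{3}\,Sf(\theta)^p .$$
Raising this to the power $q/p$ and integrating over $0<\theta<1/4$ gives
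$$N(f^*)\le4^{1/q}(400/3)^{1/p}\|f\|\le\tfrac{400}{3}\|f\|.$$

(ii) Let $|\theta|\le\pi$, $z\in\Gamma_\theta$ and $\rho=|z-e^{i\theta}|$. If $z\in D((1-y)e^{i\theta},y/2)$, then $\rho<3y/2$ and $1-|z|>y/2$. Hence
$$\rho\le3(1-|z|)\le3|1-z|,\qquad |\theta|\le\frac\pi2|1-e^{i\theta}|\le\frac\pi2\big(|1-z|+\rho\big)\le2\pi|1-z| .$$
Thus $d(z)\ge\rho/3$ and $|1-z|\ge(\rho+|\theta|)/10$. In polar coordinates centred at $e^{i\theta}$ we have $dA=\rho\,d\rho\,d\varphi/\pi$, with $\varphi$ in an interval of length $\pi$. Therefore
$$Sf(\theta)^p\le3\int_0^\infty G\Big(\frac{\rho+|\theta|}{10}\Big)^p d\rho=3\int_{|\theta|}^\infty G(x/10)^p\,dx .$$
By (1), $\|f\|\le3^{1/p}\,2^{1/q}\,10^s\,N(G)\le30\,N(G)$. ∎

For nonincreasing $G$, restricting the outer integral in $N$ to $(0,x/2)$ and the inner one to $(x/2,x)$ shows that $N(G)\ge(x/2)^sG(x)$. Part (i) and rotation invariance therefore give
$$|f(z)|\le C\,(1-|z|)^{-s}\,\|f\|. \tag{2}$$
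In particular, norm convergence implies locally uniform convergence, and $X$ is complete by Fatou's lemma.

## 3. Proof of the theorem

We use two elementary facts. For $0\le t<1$ and $|z|\le1$ we have $1-t\le|1-tz|$ and $|1-z|\le|1-tz|+1-t$. Hence
$$\frac1{|1-tz|}\le\frac{3}{1-t+|1-z|}. \tag{3}$$
Next, if $\mu$ is a Carleson measure and $\phi\ge0$ is nonincreasing on $(0,1]$, then
$$\int\phi(1-t)\,d\mu(t)\le[\mu]\int_0^1\phi(x)\,dx. \tag{4}$$
Indeed, each set $\{\phi>\lambda\}$ is an interval starting at $0$, so (4) holds for its indicator by the definition of $[\mu]$. Integrating in $\lambda$ gives (4).

### Step 1. Boundedness and the upper norm estimate

Let $[\mu]<\infty$ and $f\in X$. By (2) and (4), $f\in L^1(\mu)$. So $\mathcal I_\mu f$ is analytic, with Taylor coefficients $\int t^nf(t)\,d\mu(t)$.

Since $|f(t)|\le f^*(1-t)$, inequalities (3) and (4) and the substitution $x=u|1-z|$ give
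$$|\mathcal I_\mu f(z)|\le3[\mu]\int_0^\infty\frac{f^*(x)}{x+|1-z|}\,dx=3[\mu]\int_0^\infty f^*\big(u|1-z|\big)\,\frac{du}{1+u}.$$
The right side is a nonincreasing function of $|1-z|$. Apply part (ii) of the lemma, Minkowski's inequality, (1), and then part (i):
$$\|\mathcal I_\mu f\|\le C[\mu]\,N(f^*)\int_0^\infty\frac{u^{-s}}{1+u}\,du\le C_0\,[\mu]\,\frac{\pi}{\sin\pi s}\,\|f\| .$$

### Step 2. The matrix equals the integral operator

Keep the assumptions of Step 1. For $0\le t<1$ and $r=(1+t)/2$, Cauchy's formula gives
$$R_m(t):=f(t)-\sum_{k<m}a_kt^k=\frac1{2\pi i}\int_{|z|=r}\Big(\frac tz\Big)^m\frac{f(z)}{z-t}\,dz .$$
Here $1-t/r\ge(1-t)/2$. So by (2) and (3), uniformly in $m$,
$$|R_m(t)|\le\frac{C\|f\|}{(1-t)^s}\int_{-\pi}^{\pi}\frac{d\theta}{|1-(t/r)e^{-i\theta}|}\le\frac{C\|f\|}{(1-t)^s}\log\frac e{1-t}.$$
This majorant is $\mu$-integrable by (4), and $R_m\to0$ pointwise. By dominated convergence, $\sum_k\mu_{n+k}a_k$ converges to $\int t^nf(t)\,d\mu(t)$ for every $n$. Thus $\mathcal H_\mu f=\mathcal I_\mu f$.

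### Step 3. Necessity of the Carleson condition

Suppose that $T$ is well defined and bounded. For $0\le a<1$ put
$$\delta=1-a,\qquad e_a(z)=\frac{\delta^{1-s}}{1-az}.$$
By (3), $|e_a(z)|\le3\delta^{-s}g(|1-z|/\delta)$, where $g(x)=1/(1+x)$. Since $q(1-1/p)>1$,
$$N(g)^q=(p-1)^{-q/p}\int_0^\infty(1+\theta)^{-q(1-1/p)}\,d\theta<\infty .$$
Part (ii) of the lemma and (1) now show that $\sup_a\|e_a\|<\infty$.

The Taylor coefficients of $e_a$ are absolutely summable, so $Te_a=\mathcal I_\mu e_a$ for either choice of $T$. For $t\ge a$ we have $1-at\le2\delta$, so
$$Te_a(a)=\delta^{1-s}\int\frac{d\mu(t)}{(1-at)^2}\ge\frac{\mu([a,1))}{4\,\delta^{1+s}} .$$
Comparing this with (2) gives
$$\frac{\mu([a,1))}{1-a}\le C\,\|Te_a\| . \tag{5}$$
Hence $[\mu]<\infty$, which completes the proof of (a).

### Step 4. Compactness

Either condition in (b) implies $[\mu]<\infty$, so by (a) we may take $T=\mathcal I_\mu$.

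Suppose that $T$ is compact. On $[0,1)$ we have $0\le e_a(t)\le(1-t)^{-s}$, and $e_a(t)\to0$ as $a\to1$. By (4) and dominated convergence, $Te_a\to0$ pointwise. The family $\{Te_a\}$ is relatively compact, so by (2) it tends to $0$ in norm. Then (5) shows that $\mu$ is a vanishing Carleson measure.

Conversely, let $\mu$ be a vanishing Carleson measure and put $d\nu_m=t^m\,d\mu$. For every $0<b<1$,
$$[\nu_m]\le\frac{\mu_m}{1-b}+\sup_{b\le a<1}\frac{\mu([a,1))}{1-a}.$$
Letting $m\to\infty$ and then $b\to1$ shows that $[\nu_m]\to0$. Now
$$\mathcal I_\mu f(z)=\sum_{n<m}z^n\int t^nf(t)\,d\mu(t)+z^m\,\mathcal I_{\nu_m}f(z).$$
Multiplication by $z^m$ is a contraction on $X$, so by Step 1 the last term tends to $0$ in operator norm. Thus $\mathcal I_\mu$ is a norm limit of bounded finite-rank operators. This proves (b).

### Step 5. The lower norm estimate

Lebesgue measure has $[\mu]=1$ and is not a vanishing Carleson measure, so only the lower bound in (c) remains. Let $f_\alpha(z)=(1-z)^{-\alpha}$, where $1/p<\alpha\le s$. Then $f_\alpha^*(x)=x^{-\alpha}$ on $(0,1]$, and $|f_\alpha(z)|\le f_\alpha^*(|1-z|/2)$. The integral
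$$N(f_\alpha^*)^q=\int_0^1\Big(\frac{\theta^{1-\alpha p}-1}{\alpha p-1}\Big)^{q/p}d\theta$$
is finite for $\alpha<s$ and infinite for $\alpha=s$. By the lemma and monotone convergence, $f_\alpha\in X$ for $\alpha<s$, and $\|f_\alpha\|\to\infty$ as $\alpha\uparrow s$.

Let $\alpha<s$ and $w=1-z$, so that $\operatorname{Re}w>0$. Then
$$\mathcal Hf_\alpha(z)=\int_0^1\frac{x^{-\alpha}\,dx}{x+w-xw},\qquad \frac{\pi}{\sin\pi\alpha}\,f_\alpha(z)=\int_0^\infty\frac{x^{-\alpha}\,dx}{x+w}.$$
The first identity is Step 2 with $t=1-x$. The second holds for $w>0$ by scaling, and for $\operatorname{Re}w>0$ by analytic continuation.

We have $|x+w-xw|=|1-(1-x)z|\ge x$ for $0<x\le1$, and $|x+w|\ge\max(x,|w|)$ for all $x>0$. So $1/(x+w-xw)$ and $1/(x+w)$ differ by at most $1$ for $0<x\le1$, and
$$\Big|\mathcal Hf_\alpha(z)-\frac{\pi}{\sin\pi\alpha}f_\alpha(z)\Big|\le\int_0^1x^{-\alpha}\,dx+\int_1^\infty x^{-\alpha-1}\,dx=\frac1{\alpha(1-\alpha)} .$$
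The constant function $1=e_0$ belongs to $X$, so
$$\|\mathcal H\|\ge\frac{\pi}{\sin\pi\alpha}-\frac{\|1\|}{\alpha(1-\alpha)\,\|f_\alpha\|}.$$
Letting $\alpha\uparrow s$ completes the proof of the theorem. ∎

## 4. Absolute convergence

In [1], the identity $\mathcal H_\mu=\mathcal I_\mu$ is derived from absolute convergence of the inner series when $p>2$. The authors ask whether $\sum|a_k|/(k+1)$ is still finite for all $f\in X$ when $1<p\le2$. The answer is no.

**Proposition.** *If $p>2$ and $[\mu]<\infty$, then $\sum_k\mu_{n+k}|a_k|<\infty$ for every $f=\sum a_kz^k\in X$ and every $n\ge0$. If $1<p\le2$, there is an $f\in X$ with $\sum|a_k|/(k+1)=\infty$.*

*Proof.* Let $p>2$, and let $M_u(r)$ be the $L^u$ mean of $f$ on $|z|=r$. The sub-mean value inequality on $D(re^{i\theta},(1-r)/2)\subset\Gamma_\theta$ gives
$$|f(re^{i\theta})|^p\le12\,(1-r)^{-1}Sf(\theta)^p.$$
Hence $M_q(r)=O((1-r)^{-1/p})$, while $M_\infty(r)=O((1-r)^{-s})$ by (2).

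If $q\ge2$, use $M_2\le M_q$. If $q<2$, use $M_2^2\le M_q^qM_\infty^{2-q}$. This gives $M_2(r)=O((1-r)^{-\gamma})$, with $\gamma=1/p$ in the first case and $\gamma=s-1/2$ in the second. In both cases $\gamma<1/2$. By Cauchy–Schwarz,
$$\sum_k|a_k|t^k\le M_2(\sqrt t\,)\,(1-t)^{-1/2}=O\big((1-t)^{-\gamma-1/2}\big).$$
This is $\mu$-integrable by (4), which proves the first assertion.

For $p\le2$ we use the Rudin–Shapiro polynomials, defined by
$$P_0=Q_0=1,\qquad P_{j+1}=P_j+z^{2^j}Q_j,\qquad Q_{j+1}=P_j-z^{2^j}Q_j .$$
By induction, $P_j$ has degree $2^j-1$ and coefficients $\pm1$, and $|P_j|^2+|Q_j|^2=2^{j+1}$ on the unit circle. Set
$$f(z)=\sum_{j\ge1}j^{-1}z^{2^j}P_j(z).$$
The $j$th block contributes at least $1/(2j)$ to $\sum|a_k|/(k+1)$, so this sum diverges.

If $2^{-J}<1-|z|\le2^{1-J}$ for an integer $J\ge1$, then
$$|f(z)|\le\sqrt2\sum_{j\ge1}\frac{2^{j/2}}{j}\exp(-2^{j-J})\le C\,\frac{2^{J/2}}{J}\le\frac{C\,(1-|z|)^{-1/2}}{\log\big(e/(1-|z|)\big)} .$$
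On $\Gamma_\theta$ we have $\rho/3\le1-|z|\le\rho<2$, where $\rho=|z-e^{i\theta}|$. Polar coordinates, as in the lemma, give
$$Sf(\theta)^p\le3\int_0^2\Big(\frac{C\rho^{-1/2}}{\log(e/\rho)}\Big)^p\,d\rho .$$
For $p\le2$ this integral is finite, and it does not depend on $\theta$. Hence $f\in X$. ∎
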